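\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
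\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Top}{\mathrm{Top}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}

\title[Cobordism categories with arbitrary singularities]{Cobordism categories of spaces\\ with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homotopy type of the cobordism category of any class of locally compact spaces that is defined by local data and whose families are locally trivial near compact sets. The classifying space is an infinite loop space, whose spectrum is the colimit, over open embeddings, of the Spanier--Whitehead duals of one-point compactifications. The theorem applies to Thom--Mather stratified spaces and to polyhedra, with arbitrary links and tangential structures and any number of directions of composition. It contains Perlmutter's theorem on Baas--Sullivan singularities. It also computes the cobordism category of topological manifolds in dimension four, the case left open by Gomez Lopez and Kupers.
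\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $P$ be a non-empty closed smooth manifold of dimension $p<d$, with open cone $CP$. A $d$-dimensional manifold with Baas--Sullivan singularities of type $P$, or \emph{$P$-manifold}, can be viewed as a space glued from open subsets of $\R^{d-p-1}\times CP$ by maps which, near the singular set, leave the cone coordinate alone. Let $\Cob^P_d$ be the topological category of $d$-dimensional cobordisms of this kind. Extending the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}, Perlmutter \cite{P1} proved that
\begin{equation}\label{eq:perl}
B\Cob^P_d\simeq\Omega^{\infty-1}\MT_P(d).
\end{equation}
Here $\MT(d)$ is the Thom spectrum of minus the universal bundle over $BO(d)$, and $\MT_P(d)$ is the cofibre of a map
\begin{equation}\label{eq:attach}
\Sigma^{-1}\MT(d-p-1)\longrightarrow\Sigma^{-1}\MT(d-1)\longrightarrow\MT(d)
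\end{equation}
given by multiplication by the Pontryagin--Thom class of $P$, followed by addition of a trivial line. In \cite{P2} he treated a finite list of manifolds $P_i$, which includes Genauer's result on manifolds with corners \cite{Ge}.

In these theorems the singularities are products of cones on fixed manifolds, and the links are not allowed to twist along the strata. Most singular spaces, such as algebraic varieties, orbit spaces and polyhedra, are not of this form. Lurie \cite[\S4.3]{Lu} sketched a cobordism hypothesis for general conical singularities (see also \cite{Mas}), and Freire de Andrade \cite{FdA} constructed an $\infty$-category of stratified bordisms. We know of no computation of the classifying space in such generality. Even without singularities one case has remained open. The analogue of \cite{GMTW} holds for PL manifolds \cite{GL}, but for topological manifolds it is proved in \cite{GLK} only for $d\neq4$, because the proof uses smoothing theory.

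We give one formula for all of these cases. A \emph{geometry} $\G$ is a sheaf of local structures on families of locally compact spaces. It is \emph{locally trivial} if every family is a product near each compact subset of a fibre. Let $\M$ be the $\infty$-category of $\G$-spaces and open embeddings. For a locally compact space $U$, let $\DD(U^+)$ be the Spanier--Whitehead dual of its one-point compactification. This is covariant in open embeddings, and we put
\begin{equation}\label{eq:MT}
\MT(\G):=\colim_{U\in\M}\DD(U^+).
\end{equation}
To define cobordisms one must say along which subspaces, or \emph{walls}, a space may be cut. A system of walls of rank $n$ gives an $n$-fold cobordism category $\Cob^{\G,n}$, whose top-dimensional morphisms are compact $\G$-spaces with corners that can be composed in $n$ directions. We write $\Cob^\G$ when $n=1$.

\begin{theorem}[Main Theorem]\label{thm:main}
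Let $\G$ be a locally trivial geometry with a system of walls of rank $n\geq1$. There is a weak homotopy equivalence, natural in $\G$,
\[
B\Cob^{\G,n}\simeq\Omega^{\infty-n}\MT(\G).
\]
\end{theorem}

The spaces need not be smooth, stratified or finite-dimensional. Every geometry has a system of walls of every rank (Example \ref{ex:walls}). The remaining hypothesis, local triviality, cannot be deleted (Remark \ref{rem:sharp}). In the classical settings the walls can be taken to be transverse hypersurfaces, and the spectrum can be computed one stratum at a time.

\begin{theorem}\label{thm:strat}
Let $\G$ be the geometry of Thom--Mather spaces of dimension at most $d$, of polyhedra of dimension at most $d$, or of $d$-dimensional $P$-manifolds, with any tangential structure. Then Theorem \ref{thm:main} applies for every $n$, with hypersurfaces as walls. Moreover:
\begin{enumerate}
\item[i.] $\MT(\G)$ has a finite filtration whose quotients are Thom spectra $(B\B_i)^{-\tau_i}$, for $0\le i\le d$. Here $\B_i$ is the category of local models at points of $i$-dimensional strata, and $\tau_i$ is the tangent spherical fibration of the stratum.
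\item[ii.] For Thom--Mather spaces without further structure, the $i$th quotient is
\[
\bigvee_{L}\MT(i)\wedge B\Aut(L)_+,
\]
where $L$ ranges over isomorphism classes of compact Thom--Mather spaces of dimension less than $d-i$, including $\emptyset$.
\item[iii.] For $P$-manifolds without further structure, $\MT(\G)\simeq\MT_P(d)$.
\end{enumerate}
\end{theorem}

Part iii with $n=1$ is \eqref{eq:perl}. We count any restriction on the links as a tangential structure, so the theorem covers pseudomanifolds, Witt spaces, Euler spaces and polyhedral homology manifolds. The Bockstein fibre sequence of \cite{P1} generalizes as follows.

\begin{corollary}\label{cor:bock}
Let $\G$ be as in Theorem \ref{thm:strat}, with no strata of dimension less than $k$. Let $\G'\subset\G$ consist of the families with no strata of dimension $k$. There is a homotopy fibre sequence
\[
B\Cob^{\G'}\longrightarrow B\Cob^{\G}\longrightarrow\Omega^{\infty-1}(B\B_k)^{-\tau_k}.
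\]
\end{corollary}

Since the proof uses no smoothing theory, it removes the restriction on dimension in \cite[Theorems A and B]{GLK}.

\begin{theorem}\label{thm:top}
For every $d$, including $d=4$, and every map $\theta\colon Y\to B\Top(d)$, the cobordism category of topological $d$-manifolds with $\theta$-structure has classifying space $\Omega^{\infty-1}Y^{-\theta}$. In particular $B\Cob^{\Top}_4\simeq\Omega^{\infty-1}\MT\Top(4)$.
\end{theorem}

For $n>1$ our categories are cubical, like those of B\"okstedt and Madsen \cite{BM} for smooth manifolds. We do not treat the globular version, which is due to Schommer-Pries \cite{SP} in the smooth case, and we make no claim about the cobordism hypothesis. For topological manifolds with locally flat walls we treat only $n=1$.

The proof replaces the Pontryagin--Thom construction by one observation: the moduli space of $\G$-spaces with a proper map to $\R^n$ is $\colim_{\M}\Map_*(U^+,S^n)$. For zero-dimensional manifolds this is Schlichtkrull's model \cite{Sch} of $QS^n$. Several other ingredients are borrowed. Sheaf models and resolutions by walls come from \cite{MW,GMTW,GRW}. Our site of families and our cuts are modelled on \cite{GP}. The delooping argument is a form of Gromov's passage from microflexibility to flexibility \cite{Gr}, applied to cobordism categories in \cite{RW}; compare \cite{Ku}. The reduction to local models is in the spirit of \cite{AFT} and of the excision theorem of \cite{GLK}.

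\subsection{Outline of Paper}
Sections 2 and 3 introduce geometries and their spaces of embeddings, and Section 4 defines the cobordism category. Section 5 introduces the sheaves $\bD_n$ of spaces proper over $\R^n$. In Section 6 we identify the spectrum they form with $\MT(\G)$, and compute it. Section 7 shows that they form an $\Omega$-spectrum for $n\geq1$. In Section 8 we prove $B\Cob^{\G,n}\simeq|\bD_n|$ and deduce the results above. Section 9 proves two claims used in Section 7, and the appendix checks the hypotheses in the examples.

Throughout, limits and colimits of spaces and spectra are homotopy limits and colimits.

\section{Spaces With Singularities}

Let $\X$ be either the category of smooth manifolds diffeomorphic to a Euclidean space, or its PL analogue. Its objects are our parameter spaces, and neighbourhoods $N$ of a parameter $x$ are always taken in $\X$.

\begin{defn}
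An object of the category $\mathbf{Fam}$ is a continuous map $E\to X$, where $X\in\X$ and $E$ is second countable, locally compact and Hausdorff. A morphism $(E'\to X')\to(E\to X)$ is a commutative square, with $X'\to X$ in $\X$, for which $E'\to X'\times_XE$ is a local homeomorphism. A \emph{geometry} is a presheaf of spaces $\G$ on $\mathbf{Fam}$ such that $\G(\emptyset\to X)$ is contractible and
\[
\G(E_1\cup E_2)\simeq\G(E_1)\times_{\G(E_1\cap E_2)}\G(E_2)
\]
for open subsets $E_1,E_2$ of any object. A \emph{family} is an object $E\to X$ together with a point of $\G(E)$. A \emph{$\G$-space} is a family over a point.
\end{defn}

Let $\E(X)$ be the $\infty$-category of families over $X$ and structure-preserving open embeddings over $X$. It is a right fibration over the ordinary category of spaces over $X$ and open embeddings. Hence $\E(X)_{/E}$ is the poset of open subsets of $E$. A $\G$-space $U$ pulls back to a \emph{product family} $X\times U$.

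\begin{defn}
Let $E\to X$ be a family and $K$ a compact subset of a fibre $E_x$. A \emph{product chart} about $K$ is a morphism $N\times U\to E|_N$ in $\E(N)$ which is the inclusion over $x$, where $N\ni x$ and $U$ is an open neighbourhood of $K$ in $E_x$. The geometry is \emph{locally trivial} if product charts always exist.
\end{defn}

\begin{example}\label{ex:geom}
In each of the following, $\G(E)$ is the set of maximal atlases of open embeddings $N\times U\to E$ over open sets $N\subset X$, where $U$ is open in a model.
\begin{enumerate}
\item[(a)] \emph{Topological manifolds.} The model is $\R^d$, and transition maps are homeomorphisms.
\item[(b)] \emph{Polyhedra.} The models are polyhedra of dimension at most $d$, and transition maps are PL. Here, and only here, $\X$ is the PL category.
\item[(c)] \emph{Thom--Mather spaces.} The models are the abstract stratified sets \cite[\S8]{Ma} of dimension at most $d$. Transition maps are diffeomorphisms on strata and commute, near each stratum, with the tubular projection and distance function.
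\item[(d)] \emph{$P$-manifolds.} The model is $\R^{d-p-1}\times CP$. Transition maps preserve the singular set, are diffeomorphisms on strata, and have the form $(x,v,c)\mapsto(x,\phi(x,v),c)$ near the singular set.
\end{enumerate}
Let $A_i(E)$ be the union of the $i$-dimensional strata of the fibres. In (b) this is the set of points near which the fibre splits off $\R^i$ but not $\R^{i+1}$. Each point of $A_i$ in a $\G$-space has a basis of neighbourhoods isomorphic to a \emph{local model} $\R^i\times CL$, with $L$ compact, which meets $A_i$ exactly in $\R^i$. In (c) this follows from Thom's first isotopy lemma \cite{Ma,Ve}.
\end{example}

The next statement is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:LT}
The geometries of Example \ref{ex:geom} are locally trivial.
\end{proposition}

A \emph{tangential structure} is a map of geometries $\G'\to\G$ such that, for all $\G$-spaces $U$ and $X\in\X$, pullback is an equivalence from the space of lifts of $U$ to the space of lifts of $X\times U$. Examples are orientations, maps to a background space, and lifts of the vertical tangent microbundle of a stratum along a map $Y\to B\Top(i)$. A condition on links is an example in which the spaces of lifts are empty or contractible. If $\G$ is locally trivial then so is $\G'$, because any lift of a product chart is again a product.

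\section{Mapping Spaces}

\subsection{Representing spaces}
The \emph{representing space} of a presheaf of spaces $\F$ on $\X$ is $|\F|=\colim_{\X^{\mathrm{op}}}\F$. Equivalently, it is the realization of the values of $\F$ on the extended simplices, as in \cite{MW}. A map of presheaves is a \emph{weak equivalence} if it induces an equivalence of representing spaces. For a topological space $T$, let $\underline T(X)$ be the set of continuous maps $X\to T$. We use three standard facts.
\begin{enumerate}
\item[(R1)] The functor $|-|$ preserves colimits and finite products, and takes representable presheaves to a point.
\item[(R2)] $|\underline T|\simeq T$. Hence a \emph{concordance} $\underline{[0,1]}\times\F\to\F'$ induces a homotopy.
\item[(R3)] A map which is an equivalence on all stalks $\colim_{N\ni x}\F(N)$ is a weak equivalence.
\end{enumerate}
Fact (R1) holds because $\X$ has finite products, and (R2) is the comparison with the singular complex. Fact (R3) holds because stalkwise equivalences are generated by hypercovers \cite{DHI}, and a hypercover of $X$ has homotopy colimit $X$ \cite{DI}. Writing a spectrum $H$ as $\colim_k\Sigma^{\infty-k}\Omega^{\infty-k}H$ shows that (R3) also holds for presheaves of spectra.

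\begin{lemma}\label{lem:convex}
Let $\K$ be a presheaf of $\infty$-categories on $\X$. Suppose given non-empty sets $R(\kappa)$ of vector-valued functions, contravariant in $X$ and $\kappa\in\K(X)$, which are closed under convex combinations with coefficients in $\underline{[0,1]}(X)$. Then the map of presheaves $\colim_{\K(X)^{\mathrm{op}}}R\to B\K(X)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Put $\F_q(X)=\colim_{\K(X)^{\mathrm{op}}}R^{q+1}$. The simplicial set $R(\kappa)^{\bullet+1}$ is contractible, so $\colim_q\F_q\simeq B\K$. Linear interpolation towards the first entry shows that each degeneracy $\F_0\to\F_q$ is a weak equivalence. Hence $|\F_0|\simeq\colim_q|\F_q|\simeq|B\K|$.
\end{proof}

\subsection{Embeddings}
Let $\M(X)\subset\E(X)$ be the full subcategory of product families, with objects indexed by a fixed set of $\G$-spaces representing all isomorphism classes. Let $\Emb(U,V)(X)$ be the space of morphisms $X\times U\to X\times V$. By (R1), applying $|-|$ levelwise to the nerve of $\M(-)$ gives an $\infty$-category $\M$ with mapping spaces $|\Emb(U,V)|$. The empty space is initial in $\M$.

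A family of open embeddings acts on based maps $U^+\to S^n$ by extension by the base point. So $U\mapsto\Map_*(U^+,S^n)$ is a functor on $\M$. The spectrum $\DD(U^+)$ in \eqref{eq:MT} is the one associated with the prespectrum $\{\Map_*(U^+,S^n)\}_n$.

\section{The Cobordism Category}

A \emph{cut} of a family $E$ is a pair $c=(E_-,E_+)$ of disjoint open subsets. We write $E_0$ for the complement of their union. Put $c<c'$ if $E_+\cup E'_-=E$. This relation is transitive.

Suppose given, for each family $E$, a set of \emph{walls}, each with an underlying cut. Suppose that certain tuples of walls are declared \emph{transverse}, that this class contains all tuples of length at most one, and that it is closed under deleting entries. All of this is to be natural under base change and open embeddings. A \emph{$k$-grid} of size $\bp=(p_1,\dots,p_k)$ consists of $k$ chains of walls $c^i_0<\dots<c^i_{p_i}$ such that every tuple $(c^1_{j_1},\dots,c^k_{j_k})$ is transverse.

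\begin{defn}\label{def:walls}
These data form a \emph{system of walls of rank $n$} if the following holds. Let $E$ be a family with a $k$-grid, where $0\le k<n$. Let $K\subset E_x$ be compact, and let $Z_-,Z_+\subset E$ be disjoint closed sets. Then some open neighbourhood $E'\subset E$ of $K$ has a wall with $Z_\pm\cap E'\subset E'_\pm$ which, as a chain with one element, extends the grid to a $(k+1)$-grid.
\end{defn}

Given an $n$-grid, let $E^i_-$ be the negative side of $c^i_0$ and $E^i_+$ the positive side of $c^i_{p_i}$. The \emph{core} of the grid is the closed set $E\setminus\bigcup_i(E^i_-\cup E^i_+)$.

\begin{defn}
Let $\K_\bp(X)$ be the $\infty$-category of families over $X$ with an $n$-grid of size $\bp$ whose core is proper over $X$. Its morphisms are the open embeddings that preserve the grid and whose image contains the core. Put $\bC_\bp(X)=B\K_\bp(X)$; this is the space of germs along the core. Deleting walls makes $\bp\mapsto|\bC_\bp|$ an $n$-fold semisimplicial space. This is the nerve $\Cob^{\G,n}$, and $B\Cob^{\G,n}$ is its realization.
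\end{defn}

\begin{example}\label{ex:walls}
In any geometry we may take all cuts as walls and all tuples as transverse. This is a system of every rank, since metrizable spaces are normal.

In Example \ref{ex:geom}, call cuts $c^1,\dots,c^k$ transverse if the following holds. A point which lies in the zero set of $c^i$ exactly for $i\in I$ has a chart $N\times\R^I\times V$, with $V$ a space of the same kind, in which these $c^i$ are given by the signs of the coordinates of $\R^I$. A \emph{hypersurface} is a cut with such charts. When $n=1$ we include in its data, as is usual, a germ of a bicollar $E_0\times\R$ over $X$.
\end{example}

Systems of walls pull back along tangential structures. The next statement is also proved in Appendix \ref{app}.

\begin{proposition}\label{prop:walls}
Hypersurfaces form a system of walls of every rank in cases {\rm(b)--(d)} of Example \ref{ex:geom}. Bicollared hypersurfaces form a system of rank one in cases {\rm(a)--(d)}, and for this system
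\[
|\bC_q|\simeq\coprod_WB\Aut(W).
\]
Here $W$ ranges over isomorphism classes of chains of $q$ composable compact collared cobordisms, and $\Aut(W)$ consists of the automorphisms that are products near the walls.
\end{proposition}

The categories in \cite{GMTW,P1,GL,GLK} consist of such collared cobordisms embedded in $\R^\infty$. The spaces of embeddings are weakly contractible, so forgetting the embedding identifies their nerves levelwise with ours. A tangential structure changes both nerves by the same Borel construction. Thus $B\Cob^\G$ is the usual classifying space in each of these cases.

\section{Sheaf Models}

For an object $O\to X$ of $\mathbf{Fam}$, let $\Psi(O)$ be the space of families $E\to X$ equipped with a proper map $E\to O$ over $X$. Proper maps pull back along morphisms of $\mathbf{Fam}$ and glue over open subsets of $O$. So $\Psi$ is again a geometry. For $V\subset\R^n$ open and $K\subset\R^n$ compact, define presheaves on $\X$ by
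\[
\Psi_V(X)=\Psi(X\times V),\qquad\Psi_K=\colim_{V\supset K}\Psi_V,\qquad\bD_n=\Psi_{\R^n}.
\]
We write elements as $(E,f)$, with $f\colon E\to V$. These presheaves are pointed by the empty family, which forms a contractible component of each value. Filtered colimits commute with pullbacks, so $\Psi_{K\cup L}\simeq\Psi_K\times_{\Psi_{K\cap L}}\Psi_L$.

We use the maximum norm on $\R^n$ and write $I^n_r=(-r,r)^n$. A continuous family of local homeomorphisms $V\to V'$ gives a concordance between the pullback maps $\Psi_{V'}\to\Psi_V$. An inclusion of cubes is isotopic to a homeomorphism, so the restriction maps
\begin{equation}\label{eq:restrict}
\bD_n\longrightarrow\Psi_{I^n_r},\qquad\bD_n\longrightarrow\Psi_{[-1,1]^n},\qquad\bD_n\longrightarrow\Psi_{\{0\}}
\end{equation}
are weak equivalences.

Finally, there are maps $\underline{S^1}\wedge\bD_{n-1}\to\bD_n$. Given $t\colon X\to\R\cup\{\infty\}$ and $(E,f)$, take the part of $E$ where $t\neq\infty$, with the map $(t,f)$. These make $\{|\bD_n|\}_n$ a prespectrum.

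\section{A Colimit of Dual Spectra}

\subsection{The spectrum $\MT(\G)$}

\begin{proposition}\label{prop:colim}
If $\G$ is locally trivial, there are equivalences
\[
|\bD_n|\simeq\colim_{U\in\M}\Map_*(U^+,S^n)
\]
compatible with the structure maps. Hence the spectrum associated with $\{|\bD_n|\}_n$ is $\MT(\G)$.
\end{proposition}

\begin{proof}
For a family $E\to X$, let $F(E)$ be the set of continuous maps $f\colon E\to\R^n\cup\{\infty\}$ such that $f^{-1}(C)$ is proper over $X$ for every compact $C\subset\R^n$. Extension by $\infty$ makes $F$ a functor on $\E(X)$. Consider the maps of presheaves
\begin{equation}\label{eq:two}
\colim_{\M(X)}F\longrightarrow\colim_{\E(X)}F\longrightarrow\bD_n(X),
\end{equation}
where the second sends $(E,f)$ to $(f^{-1}(\R^n),f)$. They commute with the structure maps. Since $\M(X)$ and $\E(X)$ have initial objects, pointed and unpointed colimits agree.

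The set $F(X\times U)$ consists of the continuous maps $X\to\Map_*(U^+,S^n)$. Write the first colimit as a bar construction and apply (R1) and (R2). This shows that its representing space is $\colim_\M\Map_*(U^+,S^n)$.

The middle term is the classifying space of the category of pairs $(E,f)$. The pairs with $f$ everywhere finite form a full subcategory, which is the $\infty$-groupoid $\bD_n(X)$. The second map in \eqref{eq:two} is right adjoint to its inclusion, so it is an equivalence.

It remains to treat the first map. Let $F_c\subset F$ consist of those $f$ whose support, the closure of $f^{-1}(\R^n)$, is proper over $X$. Choose a based homotopy from the identity of $S^n$ to a map that is constant near $\infty$. Composing with it preserves $F$ and $F_c$, and at the end carries $F$ into $F_c$. So we may replace $F$ by $F_c$ in both colimits.

We now check the first map on the stalk at $x$, by Quillen's Theorem A. The slice category over $(E,f)$ is the poset of open sets $O\subset E|_N$ which contain the support and are isomorphic to product families, taken up to shrinking $N$. Given finitely many such sets, their intersection contains a product chart about the fibre of the support over $x$. By properness this chart contains the whole support once $N$ is small. So the poset is cofiltered, and hence contractible. Now apply (R3).

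The last assertion follows because passing from prespectra to spectra preserves colimits.
\end{proof}

\subsection{Local models}
For $V\subset W$ open there is a natural cofibre sequence
\begin{equation}\label{eq:cof}
\DD(V^+)\longrightarrow\DD(W^+)\longrightarrow\DD((W\setminus V)^+).
\end{equation}
Indeed, by Borsuk's homotopy extension theorem, restriction of based maps into $S^n$ is a Serre fibration with fibre $\Map_*(V^+,S^n)$. Such maps can be deformed to have compact support, so $V\mapsto\DD(V^+)$ also takes directed unions to colimits. It is therefore a cosheaf of spectra on $W$.

A \emph{locus} $A$ assigns to each family a locally closed subset $A(E)$, compatibly with pullback. Put $\MT(\G,A)=\colim_{U\in\M}\DD(A(U)^+)$.

\begin{proposition}\label{prop:local}
Suppose that all $\G$-spaces have finite covering dimension. Let $\B\subset\M$ be a full subcategory such that, in every $\G$-space $W$, each point of $A(W)$ has a basis of open neighbourhoods isomorphic to objects of $\B$. Then
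\[
\colim_{U\in\B}\DD(A(U)^+)\simeq\MT(\G,A).
\]
\end{proposition}

\begin{proof}
Put $H(U)=\DD(A(U)^+)$. It suffices to show that $H$ is left Kan extended from $\B$, that is, $\colim_{\B_{/W}}H\simeq H(W)$ for all $W$.

Let $\B(X)\subset\M(X)$ be the corresponding full subcategory. By the bar construction and (R1), $\colim_{\B_{/W}}H$ is the colimit of the presheaf of spectra
\[
X\longmapsto\colim_{\B(X)_{/X\times W}}H.
\]
Its stalk at $x$ is a colimit over the poset $\mathcal P$ of open sets $O\subset N\times W$ isomorphic to some $N\times U$ with $U\in\B$, taken up to shrinking $N$. The functor $\M(N)\to\M$ factors through restriction to $x$, so the diagram in question is $O\mapsto H(O_x)$.

For $w\in A(W)$, the subposet of those $O$ that contain $(x,w)$ is cofiltered, by the hypothesis on $\B$. So the colimit over $\mathcal P$ of the sheaves of spaces on $A(W)$ represented by the open sets $A(O_x)$ has contractible stalks. On a paracompact space of finite covering dimension, equivalences of sheaves are detected on stalks \cite[7.2.3.6, 7.2.1.17]{HTT}. Hence this colimit is the terminal sheaf. A cosheaf extends to a colimit-preserving functor on sheaves, so $\colim_{\mathcal P}H(O_x)\simeq H(W)$. Now apply (R3).
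\end{proof}

\subsection{The filtration by strata}\label{sec:filt}
Let $\G$ be one of the geometries of Example \ref{ex:geom}, with a tangential structure. The loci $A_{\geq i}=\bigcup_{j\geq i}A_j$ are open. By \eqref{eq:cof} there are cofibre sequences
\begin{equation}\label{eq:filt}
\MT(\G,A_{\geq i+1})\longrightarrow\MT(\G,A_{\geq i})\longrightarrow\MT(\G,A_i).
\end{equation}
Let $\B_i\subset\M$ consist of the local models $U=\R^i\times CL$ with $A_i(U)=\R^i$, with all tangential structures. An open embedding $\R^i\to\R^i$ induces a homotopy equivalence of one-point compactifications. So $U\mapsto A_i(U)^+$ defines a spherical fibration $\tau_i$ over $B\B_i$, and Proposition \ref{prop:local} gives
\begin{equation}\label{eq:thom}
\MT(\G,A_i)\simeq(B\B_i)^{-\tau_i}.
\end{equation}

\emph{Topological manifolds.} By Kister's theorem \cite{Ki}, $|\Emb(\R^d,\R^d)|\simeq\Top(d)$. So $\B_d\simeq B\Top(d)$. With $\theta$-structures, $\B_d$ fibres over $B\Top(d)$ with fibre the space of structures on $\R^d$, so $\B_d\simeq Y$. Hence $\MT(\G)\simeq Y^{-\theta}$.

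\emph{Thom--Mather spaces.} The small standard neighbourhoods of the origin in $\R^i\times CL$ are equivalent in $\M$ to the whole model. To see this, shrink $\R^i$, and shrink the cone radially by an isotopy fixed near its vertex. By (R3), we may therefore compute $|\Emb(\R^i\times CL,\R^i\times CL')|$ from germs at the origin. Such a germ has the form
\[
(v,r,l)\longmapsto(\phi(v),r,g_{v,r}(l)).
\]
Here $\phi$ is a germ of a diffeomorphism, and $g$ is a family of isomorphisms $L\to L'$ parametrized by $I^i_\varepsilon\times(0,\varepsilon)$ for small $\varepsilon$. This parameter space is contractible. So the mapping space is $O(i)\times|\Iso(L,L')|$, and
\begin{equation}\label{eq:TM}
\B_i\simeq\coprod_LBO(i)\times B\Aut(L).
\end{equation}

\emph{$P$-manifolds.} Put $e=d-p-1$. The same argument, with $g$ the identity, gives $\B_e\simeq BO(e)$ and $\B_d\simeq BO(d)$. So \eqref{eq:filt} presents $\MT(\G)$ as the cofibre of a map $\Sigma^{-1}\MT(e)\to\MT(d)$. To identify it, consider for $V\in BO(e)$ the sequence
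\[
\DD((V\times P\times(0,\infty))^+)\longrightarrow\DD((V\times CP)^+)\longrightarrow\DD(V^+).
\]
Its colimit over $V$ maps to \eqref{eq:filt} by an equivalence on the third terms. Comparison along the proper map $CP\to[0,\infty)$ shows that its connecting map is the smash product of $\Sigma^{-1}\DD(V^+)$ with the unit $\mathbb S\to\DD(P_+)$.

Writing $\DD(P_+)$ as a colimit over discs in $P$ identifies it with $P^{-TP}$. This is Atiyah duality, under which the unit is the Pontryagin--Thom collapse. The map from the first terms to $\MT(d)$ is then induced by $(V,y)\mapsto V\oplus T_yP\oplus\R$. So the attaching map is \eqref{eq:attach} up to sign, and
\begin{equation}\label{eq:BS}
\MT(\G)\simeq\MT_P(d).
\end{equation}

\section{The Main Theorem}

\begin{theorem}\label{thm:deloop}
Let $\G$ be locally trivial. For $n\geq2$ the adjoint structure map $|\bD_{n-1}|\to\Omega|\bD_n|$ is an equivalence. Hence $|\bD_n|\simeq\Omega^{\infty-n}\MT(\G)$ for $n\geq1$.
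\end{theorem}

The second statement follows from the first and Proposition \ref{prop:colim}. Fix $n\geq2$ and identify $\R$ with the first axis of $\R^n$. For $a\in\R$, let
\[
\bZ_a^{\varepsilon,c}\subset\Psi_{(a-\varepsilon,\infty)\times I^{n-1}_\varepsilon}
\]
consist of those $(E,f)$ with $f_1\leq c$. Let $\bZ_a$ be the colimit as $\varepsilon\to0$ and $c\to\infty$. An element of $\bZ_a$ is a null-bordism of its germ at $a$. Gluing gives $\bZ_a\simeq\Psi_{[a,b]}\times_{\Psi_{\{b\}}}\bZ_b$ for $a<b$.

For $s\in\Psi_{\{a\}}(X)$, put $\bZ_a(s)=X\times_{\Psi_{\{a\}}}\bZ_a$, where $X$ denotes the representable presheaf. If $s$ is defined on a neighbourhood of $[a,b]$, then
\begin{equation}\label{eq:glue}
\bZ_b(s)\simeq X\times_{\Psi_{[a,b]}}\bZ_a.
\end{equation}
So there is a map $\sigma_{ab}\colon\bZ_b(s)\to\bZ_a(s)$, which attaches the part of $s$ over $[a,b]$. The following two claims are proved in Section \ref{sec:claims}.

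\begin{claim}\label{claim:turn}
Let $s\in\Psi_{I^n_r}(X)$ and $-r<a<b<r$. Then $\sigma_{ab}$ is a weak equivalence.
\end{claim}

\begin{claim}\label{claim:const}
Let $s\in\Psi_{\{0\}}(X)$ and $x\in X$. There are $N\ni x$, numbers $0<b<r$, and $s'\in\Psi_{I^n_r}(N)$ such that the germ of $s'$ at $0$ is $s|_N$, and its germ at $b$ is pulled back from a point.
\end{claim}

\begin{lemma}\label{lem:fib}
The sequence $|\bZ_0(\emptyset)|\to|\bZ_0|\to|\Psi_{\{0\}}|$ is a homotopy fibre sequence, where $\emptyset$ denotes the empty family over a point.
\end{lemma}

\begin{proof}
Call $s\in\Psi_{\{0\}}(X)$ \emph{good} if, for every $Y\to X$ in $\X$ and every $y\in Y$, the map $\bZ_0(s_y)\to\bZ_0(s|_Y)$ is a weak equivalence. The good elements form a subpresheaf $\Psi'$ which contains the base point.

Every $s$ is good near every $x$. Indeed, take $s'$ as in Claim \ref{claim:const}. For $Y\to N$, Claim \ref{claim:turn} gives a weak equivalence
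\[
Y\times\bZ_b(s'_x)\simeq\bZ_b(s'|_Y)\longrightarrow\bZ_0(s'|_Y)\simeq\bZ_0(s|_Y),
\]
natural in $Y$, and $|Y|$ is contractible. Hence $\Psi'\to\Psi_{\{0\}}$ is an equivalence on stalks, and so is its pullback $\bZ'\to\bZ_0$.

Write $\Psi'=\colim_{(X,s)}X$ as a colimit of representables. Then $\bZ'=\colim_{(X,s)}\bZ_0(s)$. So $|\bZ'|\to|\Psi'|$ is the map
\[
\colim_{(X,s)}|\bZ_0(s)|\longrightarrow\colim_{(X,s)}*.
\]
By goodness, the diagram $|\bZ_0(s)|$ sends all morphisms to equivalences. Its values are therefore the homotopy fibres of this map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deloop}]
Subtracting $\tau\in[0,c+\varepsilon]$ from $f_1$ and restricting gives a concordance from the identity of $\bZ_0^{\varepsilon,c}$ to the constant map at the empty family. So $|\bZ_0|$ is contractible. By Lemma \ref{lem:fib} and \eqref{eq:restrict}, $|\bZ_0(\emptyset)|\simeq\Omega|\bD_n|$.

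The presheaf $\bZ_0(\emptyset)$ is the colimit of the subpresheaves of $\bZ_0^{\varepsilon,c}$ on which $\varepsilon\leq f_1\leq c$, for $\varepsilon\le1\le c$. An element of such a subpresheaf is an element of $\Psi_{I^{n-1}_\varepsilon}$ together with an arbitrary continuous function $f_1\colon E\to[\varepsilon,c]$. By Lemma \ref{lem:convex} and \eqref{eq:restrict}, the map
\[
\bD_{n-1}\longrightarrow\bZ_0(\emptyset),\qquad(E,f)\longmapsto(E,(1,f)),
\]
is a weak equivalence.

Its composite with $\bZ_0(\emptyset)\to\bZ_0$ has the null-homotopy $(E,(t,f))$, for $t\in[-\infty,1]$. The image of this null-homotopy in $\Psi_{\{0\}}$ is the germ of the structure map, which is constant for $t\geq1$. So the equivalence $|\bD_{n-1}|\simeq\Omega|\bD_n|$ just obtained is the adjoint structure map, up to the direction of loops.
\end{proof}

\section{The Classifying Space of $\Cob^{\G,n}$}

\begin{theorem}\label{thm:class}
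For any geometry with a system of walls of rank $n$, there is a natural equivalence $B\Cob^{\G,n}\simeq|\bD_n|$.
\end{theorem}

For $r>1$, let $\bD^r_\bp(X)$ be the space of elements $(E,f)\in\Psi_{I^n_r}(X)$ equipped with an $n$-grid of size $\bp$ such that every wall of the $i$th chain satisfies
\begin{equation}\label{eq:sep}
\{f_i\leq-1\}\subset E_-,\qquad\{f_i\geq1\}\subset E_+.
\end{equation}
The core is then a closed subset of $f^{-1}([-1,1]^n)$, so it is proper over $X$. Put $\bar\bD_\bp=\colim_{r\to1}\bD^r_\bp$. Restriction to a smaller cube is a morphism of $\K_\bp(X)$. So forgetting the grid, or forgetting $f$, gives maps
\[
\bD_n\longrightarrow\Psi_{[-1,1]^n}\longleftarrow\|\bar\bD_\bullet\|\longrightarrow\|\bC_\bullet\|,
\]
where $\|-\|$ is multi-semisimplicial realization. The first map is a weak equivalence by \eqref{eq:restrict}. The theorem follows from the next two lemmas.

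\begin{lemma}
The map $\|\bar\bD_\bullet\|\to\Psi_{[-1,1]^n}$ is an equivalence on stalks.
\end{lemma}

\begin{proof}
Fix $(E,f)$ in the stalk at $x$, and put $K=E_x\cap f^{-1}([-1,1]^n)$. By properness, the preimages of the sets $N\times I^n_r$ form a basis of neighbourhoods of $K$. So the fibre over $(E,f)$ is $\|S^{(n)}\|$, where $S^{(k)}$ is the $k$-fold semisimplicial set of germs along $K$ of $k$-grids satisfying \eqref{eq:sep}. Since $S^{(0)}$ is a point, it suffices to show that the fibres of $S^{(k+1)}\to S^{(k)}$ are contractible for $k<n$.

Such a fibre consists of the chains in the set $T$ of germs of walls that satisfy \eqref{eq:sep} for $i=k+1$ and extend a given $k$-grid. Given finitely many elements of $T$, possibly none, apply Definition \ref{def:walls} with $Z_+=\{f_{k+1}\geq1\}$ and with $Z_-$ the union of $\{f_{k+1}\leq-1\}$ and the complements of their positive sides. The result is an element of $T$ greater than all of them. Appending it to chains contracts any finite subcomplex on those vertices. So the fibre is contractible.
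\end{proof}

\begin{lemma}
For each $r>1$ and each $\bp$, the map $\bD^r_\bp\to\bC_\bp$ is a weak equivalence.
\end{lemma}

\begin{proof}
Call a map $f\colon E\to\R^n$ \emph{adapted} to a grid if $\{f_i<0\}=E^i_-$ and $\{f_i>0\}=E^i_+$ for all $i$. Then $f^{-1}(0)$ is the core. For $\varepsilon>0$, let $\bA^\varepsilon$ be the presheaf of elements $(E,f)\in\Psi_{I^n_\varepsilon}$ with a grid of size $\bp$ to which $f$ is adapted.

\emph{Step 1: the inclusion $\bA^r\to\bD^r_\bp$ is a weak equivalence.} Write $f\sim f'$ if, for each $i$ and at each point, $f_i$ and $f'_i$ are equal or both lie in $(-1,1)$. This equivalence relation has convex classes, and it preserves properness and \eqref{eq:sep}.

Every class in $\bD^r_\bp$ contains an adapted map. Indeed, since $E$ is metrizable, there is $u_i\colon E\to[-1,1]$ with the signs required of an adapted map, and with $u_i=\pm1$ exactly where $\pm f_i\geq1$. Take
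\[
f_i'=u_i+\max(f_i-1,0)+\min(f_i+1,0).
\]
Consider the presheaf of families with a grid and a pair $f\sim f'$, with $f'$ adapted. By Lemma \ref{lem:convex}, its projections to $\bD^r_\bp$ and to $\bA^r$ are weak equivalences. The diagonal is a section of the second projection, and its composite with the first is the inclusion.

\emph{Step 2: the map $\bA^r\to\bC_\bp$ is a weak equivalence.} Let $\K^{\mathrm{ad}}(X)$ be the category of objects of $\K_\bp(X)$ with an adapted map, which is not required to be proper. Our map factors as
\[
\bA^r\longrightarrow\colim_{\varepsilon\to0}\bA^\varepsilon\longrightarrow B\K^{\mathrm{ad}}\longrightarrow B\K_\bp.
\]
The first arrow is a weak equivalence, because rescaling makes each restriction map concordant to an isomorphism. The third is one by Lemma \ref{lem:convex}.

For the second we use Theorem A on the stalk at $x$. The slice category over $(E,f)$ consists of the pairs $(\varepsilon,E')$, where $E'$ is an open neighbourhood of the core which maps properly to $N\times I^n_\varepsilon$. The pairs are ordered by restriction to smaller cubes and taken up to shrinking $N$.

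Such a pair exists. Choose a compact neighbourhood $C\subset E$ of the fibre of the core. For small $N$ and $\varepsilon$, the core over $N$ lies in $C$, and the image of the frontier of $C$ misses $N\times I^n_\varepsilon$. Take the part of $C$ over $N\times I^n_\varepsilon$. Any two pairs agree after shrinking $N$ and $\varepsilon$, since $E'\setminus E''$ is closed in $E'$ and so has closed image, which misses $(x,0)$. Thus the slice category is cofiltered.
\end{proof}

\subsection{Proofs of the main results}
Theorem \ref{thm:main} is the combination of Theorems \ref{thm:deloop} and \ref{thm:class}. Every map used is natural for maps of geometries that respect walls. By Propositions \ref{prop:LT} and \ref{prop:walls}, it applies to the geometries in Theorems \ref{thm:strat} and \ref{thm:top}. Their spectra were computed in Section \ref{sec:filt}: see \eqref{eq:filt}--\eqref{eq:BS} and the paragraph on topological manifolds. This proves both theorems.

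For Corollary \ref{cor:bock}, Proposition \ref{prop:local} gives $\MT(\G')\simeq\MT(\G,A_{\geq k+1})$. Now apply $\Omega^{\infty-1}$ to \eqref{eq:filt} with $i=k$.\qed

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:main} is false without local triviality. Let $\G(E)$ be the set of continuous real functions on $E$ if $E\to X$ is a local homeomorphism, and the empty set otherwise. By Lemma \ref{lem:convex}, forgetting the function does not change $|\bD_1|$. So Theorem \ref{thm:class} gives $B\Cob^\G\simeq\Omega^{\infty-1}\mathbb S$. But by Proposition \ref{prop:local}, $\MT(\G)$ is a wedge of sphere spectra indexed by the real numbers.
\end{remark}

\section{Proofs of Claims \ref{claim:turn} and \ref{claim:const}}\label{sec:claims}

\begin{proof}[Proof of Claim \ref{claim:turn}]
We invert $\sigma_{ab}$ by pulling $s$ back along a curve that turns around in the plane. This is where $n\geq2$ is used.

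For any $a,b\in(-r,r)$, let $\Gamma(a,b)$ be the space of smooth unit-speed curves $\gamma\colon[0,\ell]\to I^2_r$ from $a$ to $b$, of any length $\ell>0$, with velocity $e_1$ near both ends and total rotation zero. By Smale's theorem \cite{Sm}, the space of immersed arcs in a surface with given ends is weakly equivalent to the corresponding space of paths in the unit tangent bundle. Here that path space is equivalent to $\Omega S^1$, and we have selected one component. So $\Gamma(a,b)$ is weakly contractible.

Extend $\gamma$ linearly past its ends, and let $J$ be rotation by a right angle. The formula
\[
\phi_\gamma(t,u,w)=(\gamma(t)+uJ\gamma'(t),w),\qquad(t,u,w)\in\R\times\R\times\R^{n-2},
\]
defines a local homeomorphism from a neighbourhood of $[0,\ell]$ to $I^n_r$. It is a translation near each end. Given an element of $\bZ_b(s)$, translate it to start at $\ell$, glue it to $\phi_\gamma^*s$, and translate the result to start at $a$. This defines a map
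\[
\gamma_*\colon\bZ_b(s)\longrightarrow\bZ_a(s).
\]
Concatenation of curves corresponds to composition. For $a<b$ the straight segment gives $\sigma_{ab}$, and we denote that segment by the same symbol. Since $\Psi$ is a geometry, the construction also applies to a smooth family of curves parametrized by a compact cube $Q$, and gives a map $\underline Q\times\bZ_b(s)\to\bZ_a(s)$.

We show that every $\gamma\in\Gamma(a,a)$ acts on $|\bZ_a(s)|$ by a map homotopic to the identity. Choose a sequence $b_k$ decreasing to $a$. We have $\Psi_{\{a\}}=\colim_k\Psi_{[a,b_k]}$. So by \eqref{eq:glue}, the maps $\sigma_{ab_k}$ identify $|\bZ_a(s)|$ with the mapping telescope of the spaces $|\bZ_{b_k}(s)|$.

Since $\Gamma(a,b_k)$ is connected, it contains a path $\eta_k$ from $\sigma_{ab_k}$ to the concatenation $\gamma\sigma_{ab_k}$. Since it is simply connected, $\eta_{k+1}\sigma_{b_{k+1}b_k}$ is homotopic to $\eta_k$ relative to its endpoints. These paths and homotopies define a homotopy on the whole telescope, from the identity to $\gamma_*$.

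Finally, let $a<b$ and choose $\delta\in\Gamma(b,a)$. Then $\sigma_{ab}\delta\in\Gamma(a,a)$ and $\delta\sigma_{ab}\in\Gamma(b,b)$. So $\delta_*$ is a homotopy inverse of $\sigma_{ab}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:const}]
After a dilation of $\R^n$, represent $s$ by $(E,f)\in\Psi_{I^n_5}(X)$. Choose a product chart $N\times U$ about the compact set $K=E_x\cap\{|f|\leq4\}$, and put $f^0(y,u)=f(x,u)$. Shrink $U$ to be relatively compact in the original chart, and then shrink $N$. We may then assume that $|f-f^0|<1/4$ on $N\times U$. By properness we may also assume that $N\times U$ contains all points of $E|_N$ with $|f|\leq4$.

Let $\lambda\colon\R^n\to[0,1]$ be continuous, with $\lambda(v)=1$ for $|v|\leq1$ and $\lambda(v)=0$ for $|v|\geq3/2$. On $N\times U$ put
\[
f'=f^0+\lambda(f^0)(f-f^0),\qquad E'=\{|f'|<3\}.
\]
Then $|f'-f^0|<1/4$. The preimage of a compact subset of $N\times I^n_3$ is closed in $N\times U$ and lies in the product of a compact subset of $N$ with $K$. So $s'=(E',f')$ belongs to $\Psi_{I^n_3}(N)$.

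If $|f|<1/2$ or $|f'|<1/2$, then $|f^0|<1$ and $f'=f$. So $s'$ and $s|_N$ have the same germ at $0$. If $|f^0|>7/4$ or $|f'|>7/4$, then $|f^0|>3/2$ and $f'=f^0$. So the germ of $s'$ at $b=2$ is pulled back from the point $x$.
\end{proof}

\appendix
\section{}\label{app}

We prove Propositions \ref{prop:LT} and \ref{prop:walls}. The first is the case $K_1=\emptyset$ of the following union lemma, which is classical for manifolds \cite{KS,Si}.

\begin{lemma}\label{lem:union}
In the geometries of Example \ref{ex:geom}, let $K_1\subset K\subset E_x$ be compact, and let $\alpha$ be a product chart about $K_1$. Then there is a product chart about $K$ that agrees with $\alpha$ near $\{x\}\times K_1$.
\end{lemma}

\begin{proof}
Identify $N$ with a neighbourhood of $x=0$ in $\R^k$.

\emph{Cases} (c) \emph{and} (d). In each chart the coordinate vector fields of $N$ have controlled lifts. In case (d), a controlled function or vector field is one that is smooth on strata and, near the singular set, is pulled back from it. Patch the lifts with a controlled partition of unity, using only $\alpha$ near $K_1$. Controlled vector fields have local flows by isomorphisms; for (c) see \cite[\S\S9--10]{Ma} and \cite[Chapter 2]{Ve}. The composite of the $k$ flows, for short times near $K$, is the required chart.

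\emph{Cases} (a) \emph{and} (b). The set $K$ is a finite union of compact sets with product charts. So it suffices to merge $\alpha$ with a chart $\beta\colon N\times U_2\to E$ about a compact set $K_2$. Put $C=K_1\cap K_2$. After shrinking $N$, the map $\beta^{-1}\alpha$ is a family of open embeddings $h_t\colon U\to U_2$, where $U\supset C$ and $h_0$ is the inclusion.

We need a family of automorphisms $h'_t$ of $U_2$, for $t$ near $0$, with $h'_0$ the identity and $h'_t=h_t$ near $C$. Given this, $\alpha$ and $\beta h'$ glue near $\{x\}\times(K_1\cup K_2)$ to a local isomorphism. It is injective on this compact set, and hence on a neighbourhood of it.

In case (a), $h'$ is supplied by the local isotopy extension theorem \cite[Theorem 5.1]{EK}, \cite[\S6]{Si}, which holds in all dimensions.

In case (b), choose a PL function $\lambda\colon U\to[0,1]$, equal to $1$ near $C$, with compact support $S$. Let $\rho(t,u)$ be the point of the cube $[-\varepsilon\lambda(u),\varepsilon\lambda(u)]^k$ obtained by truncating the coordinates of $t$. Put $h'_t(u)=h_{\rho(t,u)}(u)$, extended by the identity outside $S$. This map is PL, $h'_0$ is the identity, and $h'_t=h_t$ near $C$ for $|t|<\varepsilon$. It remains to see that $h'_t$ is bijective.

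Let $S'\subset U$ be a compact neighbourhood of $S$. For small $\varepsilon$ we have $h_s(S)\subset S'\subset h_s(U)$ for all $s\in Q=[-\varepsilon,\varepsilon]^k$. A point outside $S'$ is then its own unique preimage. The preimages of $v\in S'$ correspond to the fixed points of
\[
Q\longrightarrow Q,\qquad s\longmapsto\rho(t,h_s^{-1}(v)).
\]
The function $(s,v)\mapsto\lambda(h_s^{-1}(v))$ is PL, hence Lipschitz on compact sets. So the displayed map has Lipschitz constant at most $\varepsilon$ times a constant independent of $\varepsilon$, $t$ and $v$. For small $\varepsilon$ it is a contraction and has exactly one fixed point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walls}]
We check Definition \ref{def:walls}. By Lemma \ref{lem:union} we may assume $E=N\times U$. Choose a continuous, PL or controlled function $h$ on $U$, according to the case, equal to $\pm1$ on $Z_\pm\cap E_x$. Regard it as a function on $E$, and cut by the sign of $h-t$ for some $t\in(-1,1)$. The closed sets $Z_\pm\setminus E_\pm$ miss $E_x$, so we may delete them. Transversality is an open condition. It therefore suffices to arrange it at the points of $E_x$.

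In case (a) the rank is one, so there is no grid. We use the topological transversality theorem: a real function on a topological manifold can be perturbed to be transverse to $0$, keeping it fixed on a given closed set near which it is already transverse. This holds in all dimensions, by Kirby--Siebenmann \cite[Essay III]{KS} and Quinn \cite[\S9.5]{FQ}. Take $t=0$.

In the other cases, consider each tuple of the given grid and each set $I$ of its entries. Cover the points of $E_x$ lying on exactly those entries by countably many charts $N\times\R^I\times V$ as in Example \ref{ex:walls}.

In cases (c) and (d), use Sard's theorem to choose $t$ regular for $h$ on all strata of all the sets $\{x\}\times\{0\}\times V$. Near the relevant points, the projection to $N\times\R^I$ together with $h$ is then a controlled submersion. Lifting vector fields, as in Lemma \ref{lem:union}, gives a chart in which $h-t$ is a further coordinate.

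In case (b), embed $V$ in a Euclidean space. Triangulate each chart linearly, so that $h$ is linear on simplices and $\{x\}\times\{0\}\times V$ is a subcomplex. Choose $t$ different from the countably many values of $h$ at vertices. A point of this subcomplex with $h=t$ lies in an open simplex on which $h$ is not constant. Near that point the triangulation is invariant under translation in a direction of the simplex along which $h$ has slope one. So $V$ splits locally as $V'\times\R$, and $h-t$ may be taken as the last coordinate.

In every case the hypersurface in $U$ has a bicollar, by the topological or PL collaring theorem or by a controlled flow. Its product with $N$ is a bicollar in $E$.

It remains to identify $|\bC_q|$ for bicollared walls. The space $\bC_q(X)$ is the groupoid of germs along the core. The walls of such a germ are proper families, so near $x$ they are products, by Lemma \ref{lem:union}. Their bicollars then give a product chart about the walls. By Lemma \ref{lem:union} again, it extends to a product chart about the core. So every object is, near $x$, a product with a chain $W$ of compact collared cobordisms. Thus $\coprod_WB(\Aut(W)(X))\to\bC_q(X)$ is an equivalence on stalks, and we conclude by (R1) and (R3).
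\end{proof}

\end{document}
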